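\documentclass[11pt]{amsart}

\usepackage{geometry}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue,urlcolor=red]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{rem}[thm]{Remark}
\newtheorem{setup}[thm]{Set-up}

\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\sB}{\mathsf B}
\newcommand{\sN}{\mathsf N}
\newcommand{\sq}{\mathsf q}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[The optimal cap in Berger spheres]{The optimal cap for the Alexandrov theorem in Berger spheres at large mean curvature}
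\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For every Berger sphere $\mathbb{E}^3(\kappa,\tau)$, we determine the largest spherical cap in which all closed embedded surfaces of sufficiently large constant mean curvature are rotational spheres. It is the closed hemisphere when $\kappa\leq 8\tau^2$, and an explicit smaller cap when $\kappa>8\tau^2$. Nothing is assumed about genus, area or symmetry. Thus the range $\kappa>8\tau^2$, in which Liu and Ma found embedded tori of large mean curvature in hemispheres, is optimal. In every other Berger sphere the conjecture of Fern\'andez and Mira is true at large mean curvature.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:introduction}

By a theorem of Alexandrov \cite{Ale56}, round spheres are the only closed embedded constant mean curvature (CMC) surfaces in $\mathbb{R}^3$, in $\mathbb{H}^3$ and in a hemisphere of the round $\mathbb{S}^3$. The Berger spheres $\mathbb{E}^3(\kappa,\tau)$, with $\kappa>0$ and $\tau\neq0$, are obtained from a round sphere by rescaling the Hopf fibers. Abresch and Rosenberg \cite{AR05} proved that their CMC surfaces of genus zero are the \emph{canonical rotational spheres}. Alexandrov's method gives no information about higher genus, since a non-round Berger sphere has no reflections.

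\medskip

\noindent\textbf{The Alexandrov problem in Berger hemispheres.} Fern\'andez and Mira conjectured that Alexandrov's theorem nevertheless holds in hemispheres of Berger spheres \cite[Section~4.5]{FM10}. Liu and Ma \cite[Theorem~1.1]{LM26} disproved this for $\kappa>8\tau^2$: for every sufficiently large $H$, they found an embedded rotational torus of mean curvature $H$ in an open hemisphere. They asked whether the other non-round Berger spheres also contain counterexamples, possibly non-rotational \cite[Question~1.3]{LM26}.

We settle the problem at large mean curvature for all $(\kappa,\tau)$, and we find the region that replaces the hemisphere when $\kappa>8\tau^2$. As in \cite{LM26}, hemispheres and caps refer to the underlying unit sphere $\mathbb{S}^3\subset\mathbb{R}^4$. For $v\in\mathbb{S}^3$, put
\[
\mathcal C_v(\sigma)=\{x\in\mathbb{S}^3: x\cdot v\geq\sigma\},
\qquad
\sigma_*=\begin{cases}
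0&\text{if }\kappa\leq8\tau^2,\\[1mm]
\sqrt{\dfrac{\kappa-8\tau^2}{2(\kappa-4\tau^2)}}&\text{if }\kappa>8\tau^2.
\end{cases}
\]

\begin{thm}[The optimal cap]\label{thm:main}
Let $\kappa>0$, $\tau\neq0$ and $v\in\mathbb{S}^3$.
\begin{enumerate}
\item There exists $H_*=H_*(\kappa,\tau)$ such that every closed connected embedded surface in $\mathbb{E}^3(\kappa,\tau)$ which has constant mean curvature $H\geq H_*$ and is contained in $\mathcal C_v(\sigma_*)$ is a canonical rotational sphere.
\item If $\sigma<\sigma_*$, then for every sufficiently large $H$ the cap $\mathcal C_v(\sigma)$ contains an embedded torus of constant mean curvature $H$.
\end{enumerate}
\end{thm}

Part (1) is the new result. The tori in part (2) are those of \cite{LM26} and the Hopf tori. As a consequence, the theorem of Liu and Ma becomes an equivalence, even when competitors of any genus and without symmetry are allowed.

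\begin{thm}[The sharp threshold]\label{thm:threshold}
For $\kappa>0$ and $\tau\neq0$, the following are equivalent.
\begin{enumerate}
\item $\kappa>8\tau^2$.
\item For every sufficiently large $H$, an open hemisphere of $\mathbb{E}^3(\kappa,\tau)$ contains an embedded torus of constant mean curvature $H$.
\item A closed hemisphere of $\mathbb{E}^3(\kappa,\tau)$ contains closed connected embedded CMC surfaces of arbitrarily large mean curvature which are not canonical rotational spheres.
\end{enumerate}
\end{thm}

\medskip

\noindent\textbf{Strategy.} The cap $\mathcal C_v(\sigma_*)$ carries an explicit vector field $X$ whose flow expands lengths (Lemma~\ref{lem:field}). Let $\Sigma=\partial\Omega$ be a CMC surface in the cap, and consider the largest rotational CMC sphere in $\overline\Omega$ centered at each point of $\Omega$. The convex hulls of the contact sets of these spheres fit together into a three-dimensional manifold. Stokes' theorem on this manifold, applied to the conserved flux of $\Sigma$ paired with $X$, shows that an integral over the spheres with several contact points vanishes (Proposition~\ref{prop:identity}).

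We then show that the integrand is nonnegative, and that it can vanish identically only if $\Sigma$ is a sphere. For an inscribed sphere of radius $r$, the leading term is positive because $X$ is expanding, and the Berger geometry contributes errors of order $r^2$. If $\kappa\neq8\tau^2$, the leading term has order at least $r$. If $\kappa=8\tau^2$, it drops to order $r^3$ in the vertical direction near the equator. In that case we compute the errors of order $r^2$ exactly. One of them vanishes identically, and the other is absorbed by a cubic correction of $X$.

\medskip

\noindent\textbf{Relation to earlier work.} Besides \cite{AR05}, uniqueness of the rotational spheres is known among stable surfaces in a range of Berger spheres \cite{TU12}. Rotational CMC surfaces were classified by Torralbo \cite{Tor10}. K\"ase \cite{Kas22} showed that CMC tubes invariant under a screw motion group exist only if the group has a geodesic orbit; see also \cite[Section~2.2]{KT24}. For rotations this condition is $\kappa>8\tau^2$, so the threshold was already visible among rotational surfaces. The existence of thin CMC tubes around closed geodesics in general manifolds goes back to \cite{MP05}.

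Our proof borrows several ideas. Inscribed spheres and a Minkowski-type vector field are the ingredients of the proofs of Alexandrov's theorem in \cite{MR91,Bre13}. The flux form is that of \cite{KKS89}. Convex hulls of contact sets of maximal balls appear in \cite{KP94}, comparison of two contact points is central in \cite{And12}, and integration over the graph of a subdifferential comes from \cite{Fu89,AA99}.

\medskip

\noindent\textbf{Scope.} The constant $H_*$ is not made explicit, and Theorem~\ref{thm:main} says nothing about $H<H_*$. We therefore do not prove the full conjecture for $\kappa\leq8\tau^2$. What remains is a bounded range of mean curvatures in each Berger sphere.

\begin{ques}\label{ques:all-H}
Can one take $H_*=0$ in Theorem~\ref{thm:main}(1) for every Berger sphere?
\end{ques}

\section{Preliminaries}\label{sec:preliminaries}

This section fixes the notation, constructs the expanding vector field, and parametrizes the small rotational spheres.

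\begin{setup}\label{setup}
On $\mathbb{S}^3\subset\mathbb{C}^2$ let $\xi(x)=ix$ and $\theta(b)=b\cdot\xi$, where $\cdot$ is the Euclidean product. The metric of $\mathbb{E}^3(\kappa,\tau)$ is $\frac4\kappa\big[b\cdot b+(\frac{4\tau^2}{\kappa}-1)\theta(b)^2\big]$. After a homothety we may assume $\kappa=4$ and $\tau>0$. We call this manifold $M$ and put
\[
\delta=\tau^2-1,\qquad \lambda=2\tau^2-1 .
\]
Then $\sigma_*=0$ if $\lambda\geq0$, and $\sigma_*^2=|\lambda|/(1+|\lambda|)$ if $\lambda<0$. Since $U(2)$ acts transitively by isometries, we take $v=(1,0)$. We write $z=x_0+ix_1$ for the first complex coordinate, so that the cap is $\{x_0\geq\sigma_*\}$.

The symbols $\ip{\ }{\ }$, $|\ |$, $\nabla$, $\times$ and $\det$ refer to the Berger metric, and $UM$ is the unit tangent bundle. The unit vertical field is $k=\xi/\tau$. For a tangent vector $b$, put
\[
\bar b=\ip bk=\tau\theta(b),\qquad b_h=b-\bar b\,k,\qquad \tilde b=b_h+\tau\bar b\,\xi ,
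\]
so that $\ip b{b'}=\tilde b\cdot b'$. The plane with unit normal $n$ has sectional curvature $\ip{Gn}n$, where $Gb=(1+\delta)b-4\delta\bar b\,k$; see \cite{Dan07}. We use only the Killing fields $K\in\mathfrak{su}(2)$. They commute with $\xi$, and each is determined by its value at one point. Writing $\nabla_bK=\omega\times b$, the usual formula for the second derivative of a Killing field reads
\begin{equation}\label{eq:killing}
\nabla_b\,\omega=G(K\times b).
\end{equation}
The shape operator of a surface is $A=\nabla N$, with $N$ the outward unit normal, and its mean curvature is $\frac12\tr A$. The constants $c,C>0$ depend only on $\tau$.
\end{setup}

For $(q,n)\in UM$ put $\nu=\bar n$ and $\rho=(\tilde n\cdot\tilde n)^{1/2}=\sqrt{1+\delta\nu^2}$. Two angles $\vartheta,\psi$ determine $(p,N)\in UM$ by
\begin{equation}\label{eq:flow}
p=e^{i\psi}\Big(\cos\vartheta\,q+\frac{\sin\vartheta}{\rho}\,\tilde n\Big),\qquad
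\tilde N=e^{i\psi}\big(\cos\vartheta\,\tilde n-\rho\sin\vartheta\,q\big).
\end{equation}
We have $|b|^2=\tilde b\cdot\tilde b+(\tau^{-2}-1)(\tilde b\cdot\xi)^2$, which is a sum of two commuting Hamiltonians. Hence the geodesic flow of $M$ at time $s$ is \eqref{eq:flow} with $\vartheta=\rho s$ and $\psi=-\delta\nu s/\tau$. In particular, along a geodesic with velocity $b$, the quantities $\theta=\theta(b)$ and $|b_h|$ are constant, and
\begin{equation}\label{eq:geodesic}
\ddot z=-2i\delta\theta\,\dot z-\big(|b_h|^2+\lambda\theta^2\big)z .
\end{equation}

\begin{lem}[The expanding field]\label{lem:field}
There is a smooth vector field $X$ on $M$ with the following properties, where $\cS(b)=\ip{\nabla_bX}b$, $\theta=\theta(b)$ and $\beta=dx_1(b_h)$.
\begin{enumerate}
\item If $\lambda\neq0$, then $\cS(b)\geq(x_0-\sigma_*)\big(|b_h|^2+|\lambda|\theta^2\big)$ on $\{x_0\geq\sigma_*\}$.
\item If $\lambda=0$, then
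\[
\cS(b)=x_0\Big[\big(1-\tfrac12x_1^2\big)|b_h|^2+\beta^2+\tfrac32x_0\theta\beta+\tfrac12x_0^2\theta^2\Big],
\]
and $\ip{[\xi,X]}{b_h}=\chi\beta$, where $\chi=1+x_0^2-\frac12x_1^2$.
\end{enumerate}
\end{lem}

\begin{proof}
The number $\cS(b)$ is the derivative of $\ip X{\dot\gamma}$ along the geodesic $\gamma$ with velocity $b$. We have $\dot x_1=\beta+x_0\theta$ and
\begin{equation}\label{eq:beta}
\beta^2\leq(1-x_0^2-x_1^2)|b_h|^2 .
\end{equation}
By \eqref{eq:geodesic}, the derivative of $-\dot x_0+2\delta x_1\theta$ is $x_0(|b_h|^2+\lambda\theta^2)$.

For $\lambda\neq0$, let $X$ be dual to $-dx_0+(2\delta+|\lambda|-\lambda)x_1\theta$. Then
\[
\cS(b)=x_0\big(|b_h|^2+|\lambda|\theta^2\big)+(|\lambda|-\lambda)\theta\beta .
\]
This proves (1) if $\lambda>0$. If $\lambda<0$, then $|\lambda|(1-\sigma_*^2)=\sigma_*^2$, and on the cap \eqref{eq:beta} gives
\[
2|\lambda\theta\beta|\leq2\sigma_*\sqrt{|\lambda|}\,|\theta||b_h|\leq\sigma_*\big(|b_h|^2+|\lambda|\theta^2\big).
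\]

For $\lambda=0$, let $X$ be dual to
\[
(-dx_0-x_1\theta)+\Big(x_0x_1\,dx_1-\tfrac12x_1^2\,dx_0-\big(\tfrac16x_1^3+\tfrac12x_0^2x_1\big)\theta\Big).
\]
Now \eqref{eq:geodesic} reads $\ddot x_0=-\theta\dot x_1-|b_h|^2x_0$ and $\ddot x_1=\theta\dot x_0-|b_h|^2x_1$. The first summand contributes $x_0|b_h|^2$ to $\cS$, and the second contributes $x_0\dot x_1^2-\frac12x_0^2\theta\dot x_1-\frac12x_0x_1^2|b_h|^2$. This gives the formula for $\cS$. Finally, $\xi x_0=-x_1$ and $\xi x_1=x_0$. So the Lie derivative of the displayed form along the Killing field $\xi$ is $\chi\,dx_1$ plus a multiple of $\theta$.
\end{proof}

From now on, $O(r^m)$ denotes $r^m$ times a function of all the variables which is smooth up to $r=0$. For small $r$, let $\Phi(q,n,r)=(p,N)$ be given by \eqref{eq:flow} with
\[
\vartheta=\arctan(\rho\tan r),\qquad
\psi=-\frac{\delta\sin r\cos r}{\tau}\int_0^\nu\frac{dx}{1+\delta x^2\sin^2r}.
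\]
Let $S(q,r)$ be the image of $U_qM$ under $n\mapsto p$, and put
\[
h=\cot r,\qquad W=2\nu k-\nu^2n .
\]

\begin{lem}[Rotational spheres]\label{lem:spheres}
For small $r>0$ the following hold.
\begin{enumerate}
\item The map $\Phi(\cdot,r)$ differs from the geodesic flow at time $r$ by $O(r^3)$. In a parallel frame along the geodesic, the base point is displaced by $\frac13\delta r^3W+O(r^4)$.
\item We have $\ip N{dp}=\ip n{dq}+j\,dr$, where $j=1+\delta\nu^2r^2+O(r^4)$.
\item The surface $S(q,r)$ is a canonical rotational sphere with outward normal $N$ and mean curvature $h$.
\item We have $\ip{K(p)}N=\ip{K(q)}n$. The area element of $S(q,r)$, pulled back to $U_qM$ and divided by $\sin^2r$, is a smooth even function of $r$.
\end{enumerate}
\end{lem}

\begin{proof}
With $r'=r-\frac13\delta\nu^2r^3$, Taylor expansion gives
\[
\vartheta=\rho r'+O(r^5),\qquad \psi=-\frac{\delta\nu}{\tau}r'+\frac{2\delta\nu}{3\tau}r^3+O(r^5),
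\]
which proves (1). Differentiating \eqref{eq:flow} gives $\tilde N\cdot dp=\tilde n\cdot dq+\rho\,d\vartheta+\tau\nu\,d\psi$. The $d\nu$ terms cancel, because
\[
\rho\,\partial_\nu\vartheta=\frac{\delta\nu\sin r\cos r}{1+\delta\nu^2\sin^2r}=-\tau\nu\,\partial_\nu\psi .
\]
This proves (2), with $j=\rho\,\partial_r\vartheta+\tau\nu\,\partial_r\psi$, and shows that $N$ is normal to $S(q,r)$.

For (3), take $q=(1,0)$. Then $S(q,r)$ is invariant under rotation of the second coordinate. Put $t=1-|z|^2$. On $S(q,r)$ we have
\[
\arg z=\arctan\frac{\tau\nu}{h}+\psi,\qquad
1-t=\frac{h^2+\tau^2\nu^2}{1+h^2+\delta\nu^2},\qquad
\nu^2=\frac{1-(1+h^2)t}{1+\delta t}.
\]
Therefore
\[
\frac{d\arg z}{dt}=-\frac{h}{2\tau\nu(1-t)}=\mp\frac{h\sqrt{1+\delta t}}{2\tau(1-t)\sqrt{1-(1+h^2)t}} .
\]
This is the profile equation of the rotational surface with mean curvature $h$ and zero energy, which is the canonical sphere; see \cite{Tor10} and \cite[Proposition~3.1(2),(3)]{LM26}.

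The first assertion of (4) follows from (2), since $\Phi$ commutes with $U(2)$. The map $\Phi$ also commutes with complex conjugation, so the area element is invariant under $n\mapsto-n$. As $(q,-n,-r)$ and $(q,n,r)$ give the same point $p$, it is even in $r$.
\end{proof}

Fix $r_1>0$ so small that $\Phi(\cdot,r)$ is a diffeomorphism of $UM$ for $r\leq r_1$, and that the spheres $S(q,r)$ with $0<r\leq r_1$ foliate a punctured neighborhood of $q$. Let $B(q,r)$ be the closed ball bounded by $S(q,r)$. Define the real analytic function $R$ by $R(q,p)=r$ for $p\in S(q,r)$. By Lemma~\ref{lem:spheres}(2),
\[
\nabla_pR=N/j,\qquad y:=-\nabla_qR=n/j .
\]
The vectors $n/j$ form the boundary of a body $\cK=\cK_{q,r}\subset T_qM$. It is an $O(r^2)$ perturbation of the unit ball, and so is uniformly convex if $r_1$ is small. We put
\[
\cN=\{(q,r,y):0<r\leq r_1,\ y\in\cK_{q,r}\},\qquad \partial\cN=\{(q,r,y)\in\cN:y\in\partial\cK_{q,r}\}.
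\]
A point of $\partial\cN$ may also be regarded as a triple $(q,n,r)$ or as a pair $(q,p)$. A tangent vector to $\cN$ has components $(dq,dr,Dy)$, where $D$ is the covariant derivative. A vector $e\in T_qM$ is identified with the \emph{fiber vector} $(0,0,e)$.

Let $u(b)\in N^\perp$ be minus the derivative of $N$ when $q$ moves with velocity $b$ and $p$ is fixed. Put $\Pi_yb=b-\ip yb\,y$. In polar coordinates $R=\operatorname{dist}+O(\operatorname{dist}^3)$, so in a parallel frame
\begin{equation}\label{eq:hessian}
r\,\nabla_q^2R=\Pi_y+O(r^2),\qquad r\,u=\Pi_y+O(r^2).
\end{equation}
Suppose that $(q,p)$ moves with velocity $(b,\zeta)$, where $\zeta\perp N$, and let $A_S$ be the shape operator of $S(q,r)$ at $p$. The symmetry of the mixed derivatives of $R$ gives the last of the formulas
\begin{equation}\label{eq:variation}
dr=-\ip yb,\qquad DN=A_S\zeta-u(b),\qquad
\ip{Dy}{b'}=-\nabla^2_qR(b,b')+j^{-1}\ip\zeta{u(b')} .
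\end{equation}

\section{The flux form}\label{sec:flux}

Here we express the flux of a CMC surface in terms of the centers of its tangent spheres, and we extend it from $\partial\cN$ to $\cN$.

Fix $H\in\mathbb{R}$. Choose $1$-forms $\Theta_K$ on $M$, linear in $K\in\mathfrak{su}(2)$, with $d\Theta_K=\det(K,\cdot,\cdot)$. On $UM$ define
\[
\eta_K=\det(K,N,dp),\qquad \alpha_K=\eta_K-2H\,\Theta_K .
\]
Let $V_1,V_2$ be tangent to $UM$, with $dp(V_i)=\zeta_i\perp N$ and $DN(V_i)=N_i$. Since $\nabla K$ is skew, its trace on $N^\perp$ vanishes. Writing $\wedge$ for the area form of $N^\perp$, we get
\begin{equation}\label{eq:dalpha}
d\alpha_K(V_1,V_2)=\ip KN\big(N_1\wedge\zeta_2+\zeta_1\wedge N_2-2H\,\zeta_1\wedge\zeta_2\big).
\end{equation}
On a surface of mean curvature $h$, lifted by its normal, this is $2(h-H)\ip KN\,dA$. In particular, $\alpha_K$ is closed on every surface of mean curvature $H$.

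Put
\[
\mu=\cos r-H\sin r,\qquad f=\mu\sin r=(h-H)\sin^2r,\qquad f'=\partial_rf=2\mu\cos r-1 .
\]
In our application $0<\mu\leq1$. Both $Hr$ and $r\,\partial_r\mu$ are affine functions of $\mu$ with coefficients smooth up to $r=0$. We now allow the terms $O(r^m)$ to be affine in $\mu$, but not to depend on $H$ in any other way. All estimates are then uniform in $H$. A form on $\cN$ is \emph{basic} if it is pulled back from the space of pairs $(q,r)$.

\begin{prop}[Normal form]\label{prop:normal-form}
There is a $1$-form $\tilde\alpha_K$ on $\cN$, linear in $K$, whose restriction to $\partial\cN$ differs from $\Phi^*\alpha_K$ by an exact form, and such that
\[
\tilde\alpha_K=\alpha^0+\delta r^2\alpha^1+O(r^3)(dq,dr)+f\,O(r^4)(Dy)+\text{a basic form}.
\]
Here, with $K$ and $\omega$ evaluated at $q$ and with $\nu=\bar y$,
\begin{align*}
\alpha^0&=f'\det(K,y,dq)+f\det(K,y,Dy)+f\ip\omega y\big(\ip y{dq}+2\,dr\big),\\
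\alpha^1&=-\nu^2\det(K,y,dq)+4\mu\nu\det(K,k,dq+y\,dr)+f\det(K,\nu^2y+2\nu k,Dy),
\end{align*}
and the coefficient $O(r^4)$ does not depend on $\mu$.
\end{prop}

\begin{proof}
The proof has four steps. Until the last one we work on $\partial\cN$ with the variables $(q,n,r)$, and $\nu=\bar n$. We write $\simeq$ for equality up to exact and basic forms, and $\cO$ for any form $O(r^3)(dq,dr,r\,Dn)$.

\medskip

\noindent\textbf{Step 1.} We expand the pullback $\eta(s)$ of $\eta_K$ by the geodesic flow at a fixed time $s$.

The Jacobi operator on $n^\perp$ at $q$ is $I+\cR$, where
\[
\cR b=\delta\big(b-4\ip b{n\times k}\,n\times k\big)=\delta\big((4\nu^2-3)b+4\bar b\,(k-\nu n)\big),
\qquad \tr\cR=\delta(4\nu^2-2).
\]
Both $K$ and $dp$ are Jacobi fields along the geodesic. In a parallel frame, their normal parts are
\begin{gather*}
\big(\cos s-\tfrac{s^2}2\cR\big)K^\perp+\sin s\;\omega\times n+O(s^3),\\
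\big(\cos s-\tfrac{s^2}2\cR\big)dq^\perp+\big(\sin s-\tfrac{s^3}6\cR\big)Dn+O(s^3)(dq,s\,Dn).
\end{gather*}
Put $a_0=\det(K,n,dq)$ and $a_1=\det(K,n,Dn)+\ip\omega n\ip n{dq}-\ip\omega{dq}$. Multiplying out, and using $s$ in place of $r$ in $\cO$, we obtain
\begin{multline*}
\eta(s)=\cos^2s\;a_0+\sin s\cos s\;a_1-\sin^2s\,\ip\omega{Dn}-\tfrac{s^2}{2}(\tr\cR)\,a_0\\
-s^3\big[\tfrac12\det(\cR K^\perp,n,Dn)+\tfrac16\det(K,n,\cR Dn)\big]+\cO .
\end{multline*}
By \eqref{eq:killing},
\[
-\ip\omega{Dn}=-d\ip\omega n-(1+\delta)a_0+4\delta\nu\det(K,k,dq).
\]
Let $DW=2\overline{Dn}\,k-\nu^2Dn-2\nu\overline{Dn}\,n$ be the derivative of $W$ with respect to $n$. The two expressions for $\cR$ show that the square bracket above equals
\[
\delta\big[\tfrac23\nu^2\det(K,n,Dn)-\tfrac43\overline{Dn}\det(K,n,k)\big]=-\tfrac23\delta\det(K,n,DW).
\]
With $E_1=\det(K,W,dq)$ and $E_2=\det(K,n,DW)$, it follows that
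\begin{equation}\label{eq:eta}
\eta(s)=\cos2s\;a_0+\sin s\cos s\;a_1-\sin^2s\;d\ip\omega n+\delta\big(2s^2E_1+\tfrac23s^3E_2\big)+\cO .
\end{equation}

\medskip

\noindent\textbf{Step 2.} We pass from the geodesic flow to $\Phi$.

Put $E_3=\det(K,W,Dn)$ and $F=\det(K,n,W)$. By Lemma~\ref{lem:spheres}(1),
\[
\Phi^*\eta_K=\eta(r)+\delta\big(\tfrac13r^3E_2+r^2F\,dr\big)+\cO .
\]
Apply the homotopy formula to $\Theta_K$, first along the geodesic from $q$ and then along the short displacement to $p$. This gives
\[
\Phi^*\Theta_K\simeq\int_0^r\eta(s)\,ds+\tfrac13\delta r^3\big(E_1+rE_3-F\,dr\big)+r\,\cO .
\]
In $\Phi^*\alpha_K$, the first three terms of \eqref{eq:eta} contribute $f'a_0+fa_1+2f\ip\omega n\,dr$ up to an exact form. The remaining explicit terms add up to $\delta$ times
\[
2r^2(1-Hr)E_1+\big(r^3-\tfrac13Hr^4\big)E_2-\tfrac23Hr^4E_3+\big(r^2+\tfrac23Hr^3\big)F\,dr .
\]
The derivative of $F$ with respect to $n$ is $E_2-E_3$. Subtracting $d\big[(r^3-\frac13Hr^4)F\big]$ therefore leaves $r^2(1-Hr)(2E_1+rE_3-2F\,dr)+\cO$. Since $1-Hr=\mu+O(r^2)$, we arrive at
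\begin{multline}\label{eq:alpha-n}
\Phi^*\alpha_K\simeq f'\det(K,n,dq)+f\det(K,n,Dn)+f\ip\omega n\big(\ip n{dq}+2\,dr\big)\\
+\delta r^2\mu\det(K,W,2\,dq+2n\,dr+r\,Dn)+\mathcal E,
\end{multline}
where $\mathcal E$ is of class $\cO$.

\medskip

\noindent\textbf{Step 3.} We improve the coefficient of $Dn$ in $\mathcal E$.

Restrict \eqref{eq:alpha-n} to a fiber $U_qM\times\{r\}$ and differentiate. The left side gives $2(h-H)\ip Kn\,dA$, where $dA$ is the area element of $S(q,r)$. By Lemma~\ref{lem:spheres}(4), this is $f$ times a $2$-form which is independent of $H$ and even in $r$. The same is true of the explicit terms on the right, and hence of $d\mathcal E$. As $d\mathcal E=O(r^4)$ on the fiber, this even form is $O(r^3)$, and therefore $O(r^4)$.

By the Hodge decomposition on the sphere $U_qM$, the restriction of $\mathcal E$ is then the differential of a function $O(r^4)$, plus $f$ times a $1$-form $O(r^4)$ independent of $\mu$. After subtracting the full differential of that function, we may assume
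\[
\mathcal E=O(r^3)(dq,dr)+f\,O(r^4)(Dn).
\]

\medskip

\noindent\textbf{Step 4.} We change variables and extend.

Substitute $n=jy=(1+\delta r^2\nu^2+O(r^4))\,y$ in \eqref{eq:alpha-n}. Up to terms of the same type as $\mathcal E$, the result is $\alpha^0$ plus $\delta r^2$ times
\[
\nu^2\big(f'\det(K,y,dq)+2f\det(K,y,Dy)\big)+\det(K,2\nu k-\nu^2y,\,2\mu\,dq+2\mu y\,dr+f\,Dy).
\]
This is $\alpha^1$, because $f'-2\mu=-1+O(r^2)$. The forms $\alpha^0$, $\alpha^1$ and the basic form are defined on all of $\cN$. We extend the coefficients of the remainder along rays, with a cutoff near $y=0$.
\end{proof}

Put $\Xi_K=d\tilde\alpha_K$.

\begin{lem}\label{lem:Xi}
Let $e$ be a fiber vector at $(q,r,y)\in\cN$, and let $V=(b,-\ip yb,Y)$ with $b\perp e$. Then
\[
\Xi_K(e,V)=\cA_y(K,e,b)+2f\det(Q_yK,e,Y),
\]
where
\begin{align*}
Q_yK&=K+\delta r^2Q^1_yK+O(r^4),\qquad Q^1_yK=(1+2\nu^2)K-\bar K\,(k+\nu y),\\
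\cA_y(K,e,b)&=f'\det(K,e,\Pi_yb)+\delta r^2\cA^1_y(K,e,b)+O(r^3).
\end{align*}
The term $\cA^1$ is polynomial in $y$ and affine in $m:=2\mu-1$. If $\bar e=0$, then
\begin{equation}\label{eq:A1}
\cA^1_y(K,e,b)=-\nu^2\det(K,e,b)-\ip yb\det\big(K,e,(2m+1)\nu^2y+2m\nu k\big).
\end{equation}
\end{lem}

\begin{proof}
The basic form does not contribute, since $e$ is a fiber vector. Writing $dr=-\ip yb$, the three terms of $\alpha^0$ contribute
\[
f'\det(K,e,b),\qquad
2f\det(K,e,Y)+f'dr\det(K,e,y)-f\det(\omega\times b,y,e),\qquad
f\ip\omega e\,dr .
\]
The terms containing $\omega$ cancel, because $\det(\omega\times b,y,e)=-\ip\omega e\ip yb$ when $b\perp e$. Thus
\[
d\alpha^0(e,V)=f'\det(K,e,\Pi_yb)+2f\det(K,e,Y).
\]
Next, $2Q^1_yK$ is the curl with respect to $y$ of $K\times(\nu^2y+2\nu k)$, which gives the stated formula. The term $\cA^1$ comes from differentiating the coefficients of $dq$ and $dr$ in $\alpha^1$ along $e$, and the factor $r^2f$ with respect to $r$. We have $\partial_r(r^2f)=r^2(4\mu-1)+O(r^4)$. For $\bar e=0$, the result is
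\[
-\nu^2\det(K,e,b)+4\mu\nu\,dr\det(K,k,e)-(4\mu-1)\,dr\det(K,\nu^2y+2\nu k,e),
\]
which is \eqref{eq:A1}. All other terms belong to the remainders.
\end{proof}

For $y\in\partial\cK$ define the symmetric form
\[
\sB_y(b,b')=-2f\,\nabla^2_qR(b,b')+j^{-1}\sin^2r\,\ip{u(b)}{u(b')} ,
\]
which we also regard as an endomorphism. By \eqref{eq:hessian},
\begin{equation}\label{eq:B}
\sB_y=-f'\,\Pi_y+O(r^2).
\end{equation}
The last formula in \eqref{eq:variation} becomes
\begin{equation}\label{eq:Dy}
2f\ip{Dy}{b'}=\sB_y(b,b')+j^{-1}\sin^2r\,\big\langle 2(h-H)\zeta-u(b),\,u(b')\big\rangle .
\end{equation}

\begin{lem}[Boundary identity]\label{lem:boundary}
If $e$ is tangent to $\partial\cK$ at $y$ and $b\perp e$, then
\[
\cA_y(K,e,b)+\det(Q_yK,e,\sB_yb)=0 .
\]
\end{lem}

\begin{proof}
The left side is affine in $\mu$, so we may assume $h\neq H$. Let $V$ be the vector tangent to $\partial\cN$ along which $(q,p)$ has velocity $(b,\zeta)$, where $2(h-H)\zeta=u(b)$. By \eqref{eq:Dy} and Lemma~\ref{lem:Xi}, the left side is $\Xi_K(e,V)$. Along $e$, the pair $(q,p)$ has velocity $(0,\zeta_1)$ for some $\zeta_1\perp N$. By \eqref{eq:variation} and \eqref{eq:dalpha},
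\begin{align*}
\Xi_K(e,V)&=\ip KN\Big(A_S\zeta_1\wedge\zeta+\zeta_1\wedge\big(A_S\zeta-u(b)\big)-2H\,\zeta_1\wedge\zeta\Big)\\
&=\ip KN\;\zeta_1\wedge\big(2(h-H)\zeta-u(b)\big)=0 .\qedhere
\end{align*}
\end{proof}

\section{Inscribed spheres}\label{sec:inscribed}

We now derive an integral identity from the spheres inscribed in a CMC surface.

\begin{setup}\label{setup:surface}
Let $\Sigma\subset\{x_0\geq\sigma_*\}$ be a closed connected embedded surface of constant mean curvature $H>\cot r_1$ which is not a canonical rotational sphere. Let $\Omega$ be the component of $M\setminus\Sigma$ into which the mean curvature vector points. For $q\in\Omega$ put
\[
\varrho(q)=\sup\{r\leq r_1:B(q,r)\subset\Omega\}.
\]
\end{setup}

\begin{lem}\label{lem:radius}
We have $\cot\varrho>H$ on $\Omega$, and $\overline\Omega\subset\{x_0\geq\sigma_*\}$.
\end{lem}

\begin{proof}
Suppose that $\overline\Omega$ contains a ball $B(q,r)$ with $\cot r\leq H$. Move its center until it first touches $\Sigma$. Comparing mean curvatures gives $\cot r=H$, and the strong maximum principle shows that $\Sigma$ is the boundary of the moved ball. This is excluded. The set $\{x_0<\sigma_*\}$ is connected and disjoint from $\Sigma$. As $r_1$ is small, it contains a ball of radius $r_1$, so it does not meet $\Omega$.
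\end{proof}

In particular, $f>0$ and $0<\mu\leq1$ at $r=\varrho(q)$. A \emph{contact vector} at $q$ is a vector $y=-\nabla_qR(q,p)\in\partial\cK_{q,\varrho(q)}$ with $p\in\Sigma\cap S(q,\varrho(q))$. Let $\Gamma_q$ be the convex hull of the contact vectors. By strict convexity, every point of $\Gamma_q\cap\partial\cK$ is a contact vector. Put
\[
\Gamma=\{(q,\varrho(q),y):q\in\Omega,\ y\in\Gamma_q\}\subset\cN,\qquad \Gamma^\circ=\Gamma\setminus\partial\cN .
\]
Let $\widehat\Sigma\cong\Sigma\times(0,r_1]$ be the set of points of $\partial\cN$ that $\Phi$ maps to outward normals of $\Sigma$. Then $\Gamma\cap\partial\cN\subset\widehat\Sigma$. A sufficiently small sphere tangent to $\Sigma$ from inside has only one contact point. So there is $r_2>0$, depending on $\Sigma$, such that $\Gamma$ and $\widehat\Sigma$ coincide over $\{r\leq r_2\}$.

Locally, $-\varrho=\max_{p\in\Sigma}(-R(\cdot,p))$ is the maximum of a compact family of smooth functions. It is therefore semiconvex, and $\Gamma_q$ is its subdifferential at $q$; see \cite[Section~3.4]{CS04}. We use two standard facts.

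\begin{itemize}
\item (Minty's parametrization \cite[Section~1]{AA99}.) In a chart, and for all small $\varepsilon>0$, the map $(q,y)\mapsto q+\varepsilon y$ is a bi-Lipschitz homeomorphism from the graph of the subdifferential of a semiconvex function onto an open set. Thus $\Gamma$ is a Lipschitz $3$-manifold. These maps orient it locally, independently of $\varepsilon$.
\item (Subanalytic cell decomposition \cite{DM96}.) The surface $\Sigma$ is real analytic, so the compact set $\Gamma\cap\{r\geq r_2\}$ is subanalytic. Hence $\{\varrho\geq r_2\}$ is a finite disjoint union of connected analytic submanifolds $Z$, the \emph{strata}, on each of which $\varrho$ is analytic and $\dim\Gamma_q$ is constant. We may also require that the endpoints of $\Gamma_q$ are analytic on $Z$ whenever $\dim\Gamma_q=1$.
\end{itemize}

For $q\in Z$, $b\in T_qZ$ and $y\in\Gamma_q$, we have $d\varrho(b)=-\ip yb$. So $\Gamma_q$ lies in an affine space parallel to $(T_qZ)^\perp$, and $\dim Z+\dim\Gamma_q\leq3$. Call $Z$ \emph{essential} if equality holds. The part of $\Gamma$ over the other strata has measure zero.

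Let $Z$ be essential of dimension $i$. At almost every point above $Z$, the tangent space of $\Gamma$ has a basis $(V_1,\dots,V_i,e_{i+1},\dots,e_3)$. Here the $V$'s lift a basis $(b_1,\dots,b_i)$ of $T_qZ$, and the $e$'s are fiber vectors spanning $(T_qZ)^\perp$. Letting $\varepsilon\to0$ in Minty's parametrization, we see that this basis is positive exactly when $(b_1,\dots,b_i,e_{i+1},\dots,e_3)$ is positive in $T_qM$. This rule does not depend on the chart, so $\Gamma$ is globally oriented.

Choose a basis $K_1,K_2,K_3$ of $\mathfrak{su}(2)$ and write the field of Lemma~\ref{lem:field} as $X=\sum_aX^aK_a$. Define an endomorphism $L$ of $TM$ and a $3$-form $\Psi$ on $\cN$ by
\[
Lb=\sum_a dX^a(b)\,K_a,\qquad \Psi=\sum_a\Xi_{K_a}\wedge dX^a,
\]
where $X^a$ is evaluated at $q$. The $K_a$ are Killing and commute with $\xi$, so
\begin{equation}\label{eq:L}
\ip{Lb}b=\cS(b),\qquad L\xi=[\xi,X].
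\end{equation}

\begin{prop}[The integral identity]\label{prop:identity}
We have $\int_{\Gamma^\circ}\Psi=0$.
\end{prop}

\begin{proof}
Let $\varphi(r)$ be smooth, equal to $0$ near $r=0$ and to $1$ for $r\geq r_2$. Put $\Upsilon=\sum_a\tilde\alpha_{K_a}\wedge dX^a$, so that $d\Upsilon=\Psi$. The form $\varphi\Upsilon$ has compact support on $\Gamma$, and Stokes' theorem gives
\[
0=\int_{\Gamma^\circ}\Psi+\int_{\Gamma\cap\partial\cN}\varphi\Psi+\int_{\Gamma\cap\{r<r_2\}}\varphi'\,dr\wedge\Upsilon .
\]
Since $\Sigma$ has mean curvature $H$, the forms $\tilde\alpha_K$ are closed on $\widehat\Sigma$. Hence $\Psi=0$ on $\widehat\Sigma$, and the second integral vanishes. For the same reason $\Upsilon$ is exact on each closed surface $\Sigma\times\{r\}\subset\widehat\Sigma$, so the third integral vanishes.
\end{proof}

The next lemma is the pointwise information that the CMC equation gives on a two-dimensional stratum.

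\begin{lem}[Two contact points]\label{lem:two-point}
Let $Z$ be an essential stratum of dimension two, let $q\in Z$, and put $\Lambda=T_qZ$. Let $y_\pm$ be the endpoints of $\Gamma_q$ and $\ell=|y_+-y_-|$. Then, for $b,b'\in\Lambda$,
\[
2f\ip{D_by_\pm}{b'}=\sB_{y_\pm}(b,b')+\sN_\pm(b,b'),
\]
where the forms $\sN_\pm$ are symmetric and positive definite, with $\det\sN_\pm\geq c\,\ell^2$.
\end{lem}

\begin{proof}
Fix one endpoint $y$, with contact point $p\in\Sigma$. Let $\zeta$ be the derivative of $p$ in the direction $b\in\Lambda$. Since the sphere is inscribed, $P=A_S-A_\Sigma$ is positive semidefinite, and $\tr P=2(h-H)$. By \eqref{eq:variation}, we have $P\zeta=u(b)$.

Also by \eqref{eq:variation}, the map $j^{-1}u$ is the adjoint of the differential of the diffeomorphism $S(q,r)\to\partial\cK$, $p\mapsto y$. By \eqref{eq:hessian}, $r$ times this differential is close to an isometry. The chord $\Gamma_q$ is orthogonal to $\Lambda$, and by uniform convexity it meets $\partial\cK$ at an angle at least $c\ell$. Hence the orthogonal projection $\Lambda\to T_y\partial\cK$ has Jacobian at least $c\ell$, and so does $r\,u|_\Lambda$, with a smaller $c$. In particular $u|_\Lambda$ is onto $N^\perp$, and $P$ is invertible.

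Now $2(h-H)\zeta-u(b)=\mathsf M\,u(b)$, where $\mathsf M=(\tr P)P^{-1}-I$. If $P$ has eigenvalues $p_1,p_2$, then $\mathsf M$ has eigenvalues $p_2/p_1$ and $p_1/p_2$. So $\mathsf M$ is positive definite with determinant one. The lemma follows from \eqref{eq:Dy}, with $\sN(b,b')=j^{-1}\sin^2r\,\ip{\mathsf M\,u(b)}{u(b')}$.
\end{proof}

\section{Positivity at large mean curvature}\label{sec:positivity}

The goal of this section is to show that $\Psi$ is positive over the essential strata of dimensions one and two. Its sign is governed by the quadratic form
\[
\sq_y(b)=\ip{Q_yLb}b .
\]

\begin{lem}\label{lem:q}
Let $r$ be sufficiently small, let $B(q,r)\subset\{x_0\geq\sigma_*\}$, and let $y\in\cK_{q,r}$. Then $x_0(q)-\sigma_*\geq cr$, and
\[
\sq_y(b)\geq c\,r|b|^2\quad\text{if }\lambda\neq0,\qquad
\sq_y(b)\geq c\big(x_0|b_h|^2+x_0^3\,\bar b^2\big)\quad\text{if }\lambda=0 .
\]
\end{lem}

\begin{proof}
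The inclusion gives
\begin{equation}\label{eq:height}
x_0(q)-\sigma_*\geq r|\nabla x_0(q)|-Cr^2 .
\end{equation}
As $\nabla x_0\neq0$ near $\{x_0=\sigma_*\}$, the first assertion follows. If $\lambda\neq0$, then Lemma~\ref{lem:field}(1) gives $\sq_y(b)\geq(cr-Cr^2)|b|^2$, as required.

Let $\lambda=0$, so that $\delta=-\frac12$. By Lemma~\ref{lem:Xi} and \eqref{eq:L},
\[
\sq_y(b)=\cS(b)-\tfrac12r^2\Big[(1+2\nu^2)\cS(b)-\ip{Lb}k\big(\bar b+\nu\ip yb\big)\Big]+O(r^4)(b,b).
\]
The factor $\bar b+\nu\ip yb$ differs from $(1+\nu^2)\bar b$ by at most $C|b_h|$. Also $\ip{Lb}k=2\cS(b,k)-\ip{Lk}b$, where $\cS(\cdot,\cdot)$ is the polarization of $\cS$. So Lemma~\ref{lem:field}(2) gives
\[
\big|\ip{Lb}k+\chi\beta/\tau\big|\leq C\big(x_0^2|b_h|+x_0^3|\bar b|\big).
\]
Using $r\leq Cx_0$, we conclude that $\sq_y(b)$ differs by at most $Cr\big(x_0|b_h|^2+x_0^3\,\bar b^2\big)$ from
\begin{equation}\label{eq:q-main}
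x_0\Big[\big(1-\tfrac12x_1^2\big)|b_h|^2+\beta^2+\big(\tfrac32-\varsigma\big)x_0\theta\beta+\tfrac12x_0^2\theta^2\Big],
\qquad \varsigma=\frac{(1+\nu^2)\chi\,r^2}{2x_0^2}.
\end{equation}

We claim that $0\leq\varsigma\leq3$ for small $r$. This is clear if $x_0\geq\frac1{10}$. If $x_0\leq\frac1{10}$, then $|\nabla x_0|^2=1-x_0^2+x_1^2\geq0.99$, so \eqref{eq:height} gives $x_0\geq0.9\,r$. The claim follows, since then $0<\chi\leq1.01$ and $\nu^2\leq1+Cr^2$.

Consequently the mixed term in the bracket of \eqref{eq:q-main} has absolute value at most $\frac32|x_0\theta\beta|\leq\frac32\beta^2+\frac38x_0^2\theta^2$. By \eqref{eq:beta}, the quantity $(1-\frac12x_1^2)|b_h|^2$ is at least $\beta^2$, and it is also at least $\frac12|b_h|^2$. So the bracket is at least $\frac14|b_h|^2+\frac18x_0^2\theta^2$.
\end{proof}

The other ingredient is an error term attached to a chord of $\cK$. Let $y_\pm\in\partial\cK$ with $y_+-y_-=\ell e$ and $|e|=1$, and let $(b_1,b_2,e)$ be a positive orthonormal basis. For $t\in[0,1]$ put $y=(1-t)y_-+ty_+$ and $\sB=(1-t)\sB_{y_-}+t\sB_{y_+}$. Define
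\[
T(K,b)=\cA_y(K,e,b)+\det(Q_yK,e,\sB b),\qquad
\mathcal I=T(Lb_2,b_1)-T(Lb_1,b_2).
\]
Here, as everywhere, a Killing field is identified with its value at $q$.

\begin{lem}\label{lem:error}
For $0\leq\mu\leq1$ we have
\[
|\mathcal I|\leq C\,r^2\ell\,\big(r+|\bar e|+\|\cS\|\big),
\]
where $\|\cS\|$ is the norm of the quadratic form $\cS$ at $q$.
\end{lem}

\begin{proof}
We first factor out $r^2\ell$, and then show that the quotient vanishes in the critical configuration.

\medskip

\noindent\textbf{Step 1.} We show that $\mathcal I=r^2\ell\,\mathcal J$ with $\mathcal J$ smooth.

Parametrize the chords by $(y_+,e)\in\partial\cK\times U_qM$, allowing $\ell$ to have either sign. By uniform convexity, $\ell$ is a smooth function of these parameters and of $r$, equal to $2\ip{y_+}e$ at $r=0$. It vanishes transversally, exactly when $e$ is tangent to $\partial\cK$. Thus $\mathcal I$ is a smooth function on a compact parameter space, linear in $L$ and affine in $\mu$.

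For $b\perp e$, the vector $\Pi_yb$ is independent of $t$ modulo $e$. So Lemma~\ref{lem:Xi} and \eqref{eq:B} give
\begin{equation}\label{eq:T}
T(K,b)=\det\big(K,e,(f'\Pi_y+\sB)b\big)+\delta r^2\,T^1(K,b)+O(r^3),
\end{equation}
where
\[
T^1(K,b)=\cA^1_y(K,e,b)-m\det(Q^1_yK,e,\Pi_yb),
\]
and the symmetric form $f'\Pi_y+\sB$ is $O(r^2)$ on $e^\perp$. Hence $\mathcal I=O(r^2)$. By Lemma~\ref{lem:boundary}, $\mathcal I=0$ when $\ell=0$. The factorization follows.

\medskip

\noindent\textbf{Step 2.} We show that $\mathcal J=0$ if $r=0$, $\bar e=0$ and $L$ is skew.

For any vectors $a,a'$, with components taken in the basis $(b_1,b_2,e)$,
\begin{equation}\label{eq:det}
\det(a,e,a')=a_2a'_1-a_1a'_2 .
\end{equation}
The first term of \eqref{eq:T} therefore contributes to $\mathcal I$ the pairing of a skew form with a symmetric one, which is zero. The number $\mathcal I$ does not depend on the choice of $(b_1,b_2)$, so we take $b_2=k$ and write $s=\ip y{b_1}$. By \eqref{eq:A1}, $T^1(K,b)$ depends only on $K$ modulo $e$. Modulo $e$, we have $Lb_2=ab_1$ and $Lb_1=-ab_2$ for some $a\in\mathbb{R}$. It remains to check that $T^1(b_1,b_1)+T^1(k,k)=0$.

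In components along $(b_1,k)$,
\[
\Pi_yb_1=(1-s^2,-s\nu),\quad \Pi_yk=(-s\nu,1-\nu^2),\quad
Q^1_yb_1=(1+2\nu^2,0),\quad Q^1_yk=(-s\nu,\nu^2).
\]
By \eqref{eq:A1} and \eqref{eq:det},
\begin{align*}
T^1(b_1,b_1)&=s\nu\big((2m+1)\nu^2+2m\big)-m\,s\nu(1+2\nu^2)=s\nu(\nu^2+m),\\
T^1(k,k)&=-(2m+1)s\nu^3-m\,s\nu(1-2\nu^2)=-s\nu(\nu^2+m).
\end{align*}
So $\mathcal J=0$ when $\ell\neq0$, and by continuity also when $\ell=0$.

Since $L$ is bounded and its symmetric part is $\cS$, the smoothness of $\mathcal J$ gives $|\mathcal J|\leq C(r+|\bar e|+\|\cS\|)$.
\end{proof}

\begin{prop}[Positivity]\label{prop:positivity}
There is $H_*$, depending only on $\tau$, with the following property. If $H\geq H_*$ in Set-up~\ref{setup:surface}, then $\Psi$ is positive at almost every point of $\Gamma$ above an essential stratum of dimension one or two.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:radius}, the radius $r=\varrho(q)$ is less than $1/H$, we have $f>0$, and Lemma~\ref{lem:q} applies once $H_*$ is large.

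\medskip

\noindent\textbf{Case 1.} Suppose that $\dim Z=1$. Choose a positive orthonormal basis $(b,e_2,e_3)$ with $b\in T_qZ$, and let $V$ be a lift of $b$. By Lemma~\ref{lem:Xi},
\[
\Psi(V,e_2,e_3)=\Xi_{Lb}(e_2,e_3)=2f\,\sq_y(b)>0 .
\]

\medskip

\noindent\textbf{Case 2.} Suppose that $\dim Z=2$. We use the notation introduced before Lemma~\ref{lem:error} for the chord $\Gamma_q$, so that $\Lambda=T_qZ=e^\perp$. Let $V_i$ be the derivative of $(q,\varrho,y)$ along $b_i$ with $t$ fixed. Then $(V_1,V_2,e)$ is a positive basis, and
\[
\Psi(V_1,V_2,e)=\Xi_{Lb_2}(e,V_1)-\Xi_{Lb_1}(e,V_2).
\]
Put $\sN=(1-t)\sN_-+t\sN_+$. Since $\sqrt{\det}$ is concave on positive definite forms in two variables, $\det\sN\geq c\ell^2$. Let $\sq_{il}$ be the matrix of $\sq_y|_\Lambda$. Lemmas~\ref{lem:Xi} and~\ref{lem:two-point}, together with \eqref{eq:det}, give
\begin{align*}
\Psi(V_1,V_2,e)&=\mathcal I+\sN_{11}\sq_{22}+\sN_{22}\sq_{11}-2\sN_{12}\sq_{12}\\
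&\geq\mathcal I+2\sqrt{\det\sN\,\det\sq_y|_\Lambda}\ \geq\ \mathcal I+c\,\ell\sqrt{\det\sq_y|_\Lambda}.
\end{align*}
If $\lambda\neq0$, then Lemmas~\ref{lem:q} and~\ref{lem:error} bound this from below by $\ell(cr-Cr^2)$.

If $\lambda=0$, then Lemma~\ref{lem:q} gives $\det\sq_y|_\Lambda\geq c\,(x_0^2\bar e^2+x_0^4|e_h|^2)$. Hence
\[
\sqrt{\det\sq_y|_\Lambda}\geq c\,x_0\big(|\bar e|+x_0\big).
\]
Moreover $\|\cS\|\leq Cx_0$ and $r\leq Cx_0$, so Lemma~\ref{lem:error} gives $|\mathcal I|\leq Cr\,\ell\,x_0(|\bar e|+x_0)$. Thus
\[
\Psi(V_1,V_2,e)\geq(c-Cr)\,\ell\,x_0\big(|\bar e|+x_0\big).
\]
In both situations the lower bound is positive when $H_*$ is large.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:threshold}}\label{sec:proof}

It remains to compare the integral identity with the positivity of its integrand, and to locate the known tori.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
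The statement is invariant under homothety, so we keep the normalization of Set-up~\ref{setup}.

\medskip

\noindent\textbf{Step 1.} We prove (1).

Let $H_*>\cot r_1$ be as in Proposition~\ref{prop:positivity}, and suppose that there is a surface as in Set-up~\ref{setup:surface} with $H\geq H_*$. Over a three-dimensional stratum, $\Gamma_q$ is a single contact vector, so $\Gamma^\circ$ has no points there. Over a zero-dimensional stratum, $\Psi$ vanishes because $dX^a=0$. Over an essential stratum of dimension one or two, $\Gamma^\circ$ has positive measure and $\Psi>0$. By Proposition~\ref{prop:identity}, there are no strata of this last kind.

So almost all of $\Gamma^\circ$ lies over a finite set. As $\Gamma^\circ$ is open in the Lipschitz manifold $\Gamma$, all of it does. Let $q_*$ be a maximum point of $\varrho$. Then $0\in\Gamma_{q_*}$, so the set $\Gamma_{q_*}\cap\operatorname{int}\cK$ is nonempty. It is open in $\Gamma$, hence open in $\operatorname{int}\cK$ by invariance of domain. It is also closed in $\operatorname{int}\cK$. Therefore $\Gamma_{q_*}=\cK$, and every point of $\partial\cK$ is a contact vector. This means that $S(q_*,\varrho(q_*))\subset\Sigma$. Since $\Sigma$ is connected, it equals this sphere, a contradiction.

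\medskip

\noindent\textbf{Step 2.} We prove (2).

Suppose first that $\lambda\geq0$, so that $\sigma<0$. For $0<\varepsilon<\pi/4$, the Hopf torus $\{|z|=\sin\varepsilon\}$ is embedded and has constant mean curvature $\cot2\varepsilon$; see \cite[Proposition~2.6]{LM26}. It lies in $\{x_0\geq\sigma\}$ when $\varepsilon$ is small.

Suppose now that $\lambda<0$, and put $a_c=1/(2-2\tau^2)=1-\sigma_*^2$. We use \cite[Propositions~4.1 and~5.1]{LM26}, which give the following. For every $a_+\in(a_c,1)$ and every sufficiently large $H$, there are $a_H<a_+$ and an embedded torus of mean curvature $H$ on which
\[
x_0\geq\sqrt{1-t_2}\,\cos A_H .
\]
Here $t_2$ is the larger root of $t(1-t)=H^2(t-a_H)^2$, and $A_H\to0$ as $H\to\infty$. Since $t(1-t)\leq\frac14$, we have $t_2\leq a_++1/(2H)$. Choose $a_+$ so close to $a_c$ that $\sqrt{1-a_+}>\sigma$. Then the torus lies in $\{x_0\geq\sigma\}$ for all large $H$.
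\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
The implication from (1) to (2) is \cite[Theorem~1.1]{LM26}, and (2) clearly implies (3). If $\kappa\leq8\tau^2$, then $\mathcal C_v(\sigma_*)$ is a closed hemisphere, and Theorem~\ref{thm:main}(1) shows that (3) fails.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

We close with two comments on the critical cap and on the hypothesis $H\geq H_*$.

\begin{rem}[Closed geodesics]
By Lemma~\ref{lem:field}, the function $\ip X{\dot\gamma}$ is strictly increasing along every geodesic in the open cap $\{x_0>\sigma_*\}$. So the open cap contains no closed geodesic. Its boundary contains one, namely the circle $\{z=\sigma_*\}$. This is a Hopf fiber if $\kappa\leq8\tau^2$, and the longest orbit of the rotation group if $\kappa>8\tau^2$. The tori of Theorem~\ref{thm:main}(2) are thin tubes near such a geodesic. Thus the obstruction to uniqueness at large mean curvature appears exactly when a closed geodesic enters the cap.
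\end{rem}

\begin{rem}[Small inradius]
The size of $H$ was used only to ensure that all inscribed spheres are small. The same proof therefore gives $r_*>0$, depending only on $(\kappa,\tau)$, with the following property. A closed connected embedded surface in $\mathcal C_v(\sigma_*)$ of any constant mean curvature $H>0$ is a canonical rotational sphere, provided that its mean convex side contains no ball of radius $r_*$. Any counterexample to Question~\ref{ques:all-H} must thus enclose a ball of definite size.
\end{rem}

\end{document}
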